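\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\intern}{int}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pr}{pr}
\newcommand{\R}{\mathbf R}
\newcommand{\F}{\mathcal F}
\newcommand{\Ex}{\mathbf E}

\begin{document}
\title{Constructive no-arbitrage criteria under transaction costs
without the robustness assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a market with $d$ assets, $T$ periods and proportional transaction costs on an arbitrary probability space. We obtain constructive criteria for the plain no-arbitrage property and for the existence of a consistent price process. They are recursions for closed random cones which use at most $4d^{T-1}$ and $4d^T$ conditional supports, respectively. No criterion built from conditional supports can lower these orders in $d$. We also give a martingale characterization of plain no-arbitrage and a construction of arbitrage strategies.
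\end{abstract}

{\bf Introduction.} In a frictionless market with finitely many trading dates the absence of arbitrage (NA) has two classical descriptions. One is the existence of an equivalent martingale measure \cite{DMW90}. The other is a condition on the supports of the conditional distributions of price increments \cite[Theorem 3(g)]{JS98}. Under proportional transaction costs martingale measures are replaced by {\it consistent price processes}: nonvanishing martingales with values in the conjugates $K_t^*$ of the solvency cones. Their existence is equivalent to NA if the probability space is finite \cite{KS01} or if there are two assets \cite{G05}. In general the equivalence fails, because the set of attainable claims need not be closed \cite[Example 3.1]{S04}.

For this reason the theory has been developed for stronger conditions. Schachermayer \cite{S04} proved that {\it robust} no-arbitrage (NA$^r$) is equivalent to the existence of a martingale in the relative interiors of $K_t^*$. Rokhlin \cite{R08}, whose paper is our starting point, found a constructive criterion for NA$^r$: a backward recursion for conditional supports of random cones. In \cite{R06} he solved in the same way the martingale selection problem for relatively open convex sets. Jacka, Berkaoui and Warren \cite{JBW08} studied the closure of the set of attainable claims by adjusting the prices. K\"uhn and Molitor \cite{KM19} showed that a consistent price process exists iff some market, at least as favourable as the given one, has their prospective strict no-arbitrage property. None of these results characterizes NA itself, and the last one requires an auxiliary market to be found.

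The purpose of this paper is to remove robustness from the criterion of \cite{R08}. The key theorem of \cite{R08} decides whether all trades in null strategies are reversible. In Section 1 we compute, for arbitrary closed convex random cones, the cones in which the null strategies move (Theorem 1), and we do the same for martingale selectors (Theorem 2). In Section 2 this gives constructive criteria for NA and for the existence of a consistent price process, with no assumptions on the market (Theorems 3 and 4). Theorem 3 also contains a fundamental theorem of asset pricing for NA: it holds iff every random neighbourhood of the cones $K_t^*$ contains martingales whose terminal values tend to infinity.

The criterion of \cite{R08} takes $T$ conditional supports, whereas ours take up to $4d^{T-1}$ and $4d^T$. In Section 3 we show that this growth is unavoidable. For $d\ge24$, any criteria composed of conditional supports and pointwise operations need at least $(\lfloor d/6\rfloor-2)^{T-1}$ and $(\lfloor d/6\rfloor-2)^{T}$ supports (Theorem 5). Section 4 deals with the construction of arbitrage strategies. An example there shows that one backward pass of supports, which decides NA for two assets, cannot do so for three.

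Several ideas come from other fields. Repeating a reduction until the dimension stops falling is the facial reduction of Borwein and Wolkowicz \cite{BW81}. The martingale condition in Theorem 3 is in the spirit of Duffin's asymptotic duality \cite{D56}. The lower bound adapts pointer chasing from communication complexity (see \cite{NW93}). Recursions for non-closed sets, such as that of Burzoni and \v Siki\'c \cite{BS20} in the setting without a reference measure, are of a different kind, and the lower bound does not apply to them.

\medskip
{\bf 1. Key results.}
Let $d\ge2$, $T\ge1$, and let $(\Omega,\F,\mathbf P)$ be a complete probability space with a filtration $(\F_t)_{t=0}^T$, where $\F_0$ contains all null sets. Relations between random objects are understood almost surely. We write $A^*=\{y:\langle x,y\rangle\ge0,\ x\in A\}$, and $L^0(F,\F_t)$ is the set of $\F_t$-measurable selectors of $F$. For a convex set $A$ and a linear map $L$ we have $\ri\cl A=\ri A$ and $\ri(LA)=L(\ri A)$. If a convex subset $A'$ of $A$ meets $\ri A$, then $\ri A'\subset\ri A$ \cite[\S6]{R70}.

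An {\it $\F_t$-cone} is an $\F_t$-measurable set-valued map whose values are closed convex cones. Intersections, products, conjugates and closures of linear images of $\F_t$-cones are $\F_t$-cones \cite[Chapter 14]{RW98}. In particular, $\cl(D\cap(E\pm G))$ is an $\F_t$-cone together with $D,E,G$. A map with nonempty values and $\F_t\otimes\mathcal B(\R^d)$-measurable graph has an $\F_t$-measurable selector \cite[Theorem 5.2]{H75}.

If $\{\xi_i\}$ is a Castaing representation of an $\F_t$-cone $D$ and $\eta=\sum 2^{-i}\xi_i/(1+|\xi_i|)$, then $\ri D=\bigcup_n(D+\eta/n)$. Hence $\ri D$ has a measurable graph and a countable family of selectors whose values are dense in $D$. So a closed random set which, on some event, contains every element of $L^0(\ri D,\F_t)$ contains $D$ on this event. We refer to this argument by the words ``by density''.

For a closed random set $F$ let $\mathcal K(F,\F_t)$ be the support of its regular conditional upper distribution \cite{R08}, or briefly its {\it conditional support}. It consists of the points every open neighbourhood of which is met by $F$ with positive conditional probability. For an $\F_T$-cone $F$ put
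$$\core_tF=\mathcal K(F^*,\F_t)^*,\qquad
\hull_tF=\cl\conv\mathcal K(F,\F_t).$$
These are $\F_t$-cones, and Lemma 1 of \cite{R08} states that
\begin{equation}
L^0(\core_tF,\F_t)=L^0(F,\F_t).\tag{1.1}
\end{equation}
Thus $\core_tF$ is the largest $\F_t$-cone contained in $F$, and $\hull_tF=(\core_tF^*)^*$ is the smallest one containing $F$. They are the conditional core and the conditional convex hull of \cite{LM19}.

Fix $\F_t$-cones $G_t$, $t=0,\dots,T$. A {\it null strategy} is an adapted process $\theta$ such that
$$\theta_{-1}=\theta_T=0,\qquad \theta_{t-1}-\theta_t\in G_t,\quad t=0,\dots,T.$$
We define operations $\Phi_t,\Psi_t$ on $\F_t$-cones $E$ by backward induction:
\begin{align*}
\Phi_{T-1}(E)&=\cl\bigl((E-G_{T-1})\cap\core_{T-1}G_T\bigr),\\
\Psi_t(E)&=\cl\bigl(E\cap(G_t+\Phi_t(E))\bigr),\qquad t\le T-1,
\end{align*}
and $\Phi_t(E)=D_d$ for $t\le T-2$, where
\begin{equation}
D_0=\R^d,\qquad
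D_{k+1}=\cl\bigl((E-G_t)\cap\core_t\Psi_{t+1}(D_k)\bigr).\tag{1.2}
\end{equation}
Finally, put
$$E_{-1}=E_T=\{0\},\qquad E_t=\Phi_t(E_{t-1}),\quad 0\le t\le T-1,$$
and $\Delta_t=G_t\cap(E_{t-1}-E_t)$, $0\le t\le T$.

\begin{teo}
Every null strategy satisfies $\theta_t\in E_t$ and $\theta_{t-1}-\theta_t\in\Delta_t$ for all $t$. There exists a null strategy $\widehat\theta$ such that
$$\widehat\theta_t\in\ri E_t,\qquad
\widehat\theta_{t-1}-\widehat\theta_t\in\ri\Delta_t,\qquad t=0,\dots,T.$$
\end{teo}

A face of a convex set which contains a relative interior point of a convex subset contains the whole subset \cite[Theorem 18.1]{R70}. Hence, for any random faces $G'_t$ of $G_t$, all null strategies satisfy $\theta_{t-1}-\theta_t\in G_t'$ iff $\Delta_t\subset G'_t$. Theorem 1 of \cite{R08} is a criterion for the particular case where $G'_t=G_t\cap(-G_t)$ for all $t$.

We turn to the dual problem. A {\it martingale selector} is an adapted process $Z_t\in G_t^*$ with $\Ex(|Z_{t+1}|\,|\F_t)<\infty$ and $\Ex(Z_{t+1}|\F_t)=Z_t$, where conditional expectations are understood in the generalized sense. Put $\Lambda_T(E)=E\cap G_T^*$. For $t<T$ and an $\F_t$-cone $E$ put $Q=E\cap G_t^*$,
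\begin{equation}
B_0=\R^d,\qquad Y_k=\hull_t\Lambda_{t+1}(B_k),\qquad
B_{k+1}=Y_k\cap(Q-Y_k),\tag{1.3}
\end{equation}
$$\Sigma_t(E)=B_d,\qquad \Lambda_t(E)=Q\cap B_d.$$
If $y,y'\in Y_k$ and $y+y'\in Q-Y_k$, then $y\in Q-Y_k$. So $B_{k+1}$ is a face of $Y_k$ containing $Q\cap Y_k$. In particular it is closed, and all the sets above are $\F_t$-cones. Finally, let
$$V_{-1}=\R^d,\qquad V_t=\Sigma_t(V_{t-1})\ \ (t<T),\qquad
U_t=\Lambda_t(V_{t-1})\ \ (t\le T).$$

\begin{teo}
Every martingale selector satisfies $Z_t\in U_t$ for all $t$. There exists a martingale selector $\widehat Z$ such that $\widehat Z_t\in\ri U_t$, $t=0,\dots,T$.
\end{teo}

The proofs rest on three lemmas. We say that an $\F_t$-cone $D$ {\it represents} a set $\mathcal X$ of random vectors if
$$L^0(\ri D,\F_t)\subset\mathcal X\subset L^0(D,\F_t).$$
Put $R_t=\sum_{s=t}^TL^0(G_s,\F_s)$. This convex cone is stable under multiplication by indicators $I_A$, $A\in\F_t$.

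\begin{lem}
Let $t\le T-1$ and let $E$ be an $\F_t$-cone. Then
\begin{itemize}
\item[\rm(i)] $\Phi_t(E)$ represents $\mathcal X=L^0(E-G_t,\F_t)\cap R_{t+1}$;
\item[\rm(ii)] $\Psi_t(E)$ represents $L^0(E,\F_t)\cap R_t$.
\end{itemize}
\end{lem}
{\it Proof.} First we show that (i) implies (ii) for the same $t$. Consider the $\F_t$-cone
$$\Gamma_t(E)=\{(x,y)\in E\times\Phi_t(E):x-y\in G_t\}.$$
Its first projection is dense in $\Psi_t(E)$. Its second projection is dense in $\Phi_t(E)$, since $\Phi_t(E)$ is the closure of a subset of $E-G_t$. Therefore
\begin{equation}
\pr_1\ri\Gamma_t(E)=\ri\Psi_t(E),\qquad
\pr_2\ri\Gamma_t(E)=\ri\Phi_t(E).\tag{1.4}
\end{equation}
Given $\xi\in L^0(\ri\Psi_t(E),\F_t)$, select an $\F_t$-measurable $\eta$ with $(\xi,\eta)\in\ri\Gamma_t(E)$. Then $\eta\in R_{t+1}$ by (i), so $\xi\in R_t$. Conversely, let $\xi\in L^0(E,\F_t)$ and $\xi=g+\eta$, where $g\in L^0(G_t,\F_t)$, $\eta\in R_{t+1}$. Then $\eta\in\mathcal X$. Hence $\eta\in\Phi_t(E)$ and $\xi\in\Psi_t(E)$.

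For $t=T-1$, formula (1.1) shows that $\mathcal X$ is the set of $\F_{T-1}$-measurable selectors of the convex set $(E-G_{T-1})\cap\core_{T-1}G_T$. This gives (i).

Let $t\le T-2$ and assume (ii) for $t+1$. In (1.2) we have
\begin{equation}
D_{k+1}\subset\Psi_{t+1}(D_k)\subset D_k.\tag{1.5}
\end{equation}
If $\eta\in\mathcal X$ is a selector of $D_k$, then $\eta\in\Psi_{t+1}(D_k)$ by (ii), and $\eta\in D_{k+1}$ by (1.1). Thus $\mathcal X\subset L^0(D_d,\F_t)$.

Put $A_k=\{\dim D_{k+1}=\dim D_k\}\in\F_t$, $0\le k\le d-1$. On $A_k$ the three cones in (1.5) have the same linear span, so $\ri D_{k+1}\subset\ri\Psi_{t+1}(D_k)$. Suppose that $A\subset A_k$ and $\eta$ are $\F_t$-measurable and that $\eta\in\ri D_{k+1}$ on $A$. On $A$ the vector $\eta$ belongs to $E-G_t$ and coincides with an element of $L^0(\ri\Psi_{t+1}(D_k),\F_{t+1})\subset R_{t+1}$. Hence
\begin{equation}
\eta I_A\in\mathcal X.\tag{1.6}
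\end{equation}
Since $\mathcal X\subset L^0(D_d,\F_t)$, it follows by density that $D_{k+1}=D_d$ on $A_k$. Outside $A_0\cup\dots\cup A_{d-1}$ the dimension falls $d$ times, so $D_d=\{0\}$. Consequently every element of $L^0(\ri D_d,\F_t)$ is a finite sum of vectors of the form (1.6), and belongs to $\mathcal X$.

\begin{lem}
{\rm(i)} Let $F$ be an $\F_{t+1}$-cone. Every $z\in L^0(\ri\hull_tF,\F_t)$ equals $\Ex(\zeta|\F_t)$ for some $\zeta\in L^0(\ri F,\F_{t+1})$.

{\rm(ii)} Let $Y,B$ be $\F_t$-cones such that $B$ is a face of $Y$. Let $\zeta\in L^0(Y,\F_{t+1})$ have the conditional expectation $z=\Ex(\zeta|\F_t)$. Then $z\in Y$, and if $z\in B$, then $\zeta\in B$.
\end{lem}
{\it Proof.} Lemma 1 of \cite{R06} states the following. If $F$ is $\F_{t+1}$-measurable with nonempty closed convex values, then every $\F_t$-measurable selector of $\ri\conv\mathcal K(F,\F_t)$ has the form $\Ex(\gamma\eta|\F_t)$, where $\eta\in\ri F$ and $\gamma>0$ are $\F_{t+1}$-measurable and $\Ex(\gamma|\F_t)=1$. For a cone $F$ take $\zeta=\gamma\eta$.

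In (ii) the regular conditional distribution of $\zeta$ is concentrated on $Y$. The mean of a distribution in $\R^d$ lies in the relative interior of the closed convex hull of its support. So $z\in Y$, and a face of $Y$ containing $z$ contains the whole support.

\medskip
Denote by $\mathcal M_t$ the set of initial values $Z_t$ of martingale selectors $(Z_s)_{s=t}^T$.

\begin{lem}
Let $E$ be an $\F_t$-cone. Then
\begin{itemize}
\item[\rm(i)] $\Lambda_t(E)$ represents $\mathcal M_t\cap L^0(E,\F_t)$;
\item[\rm(ii)] if $t<T$, every martingale selector $(Z_s)_{s=t}^T$ with $Z_t\in E$ satisfies $Z_t,Z_{t+1}\in\Sigma_t(E)$;
\item[\rm(iii)] if $t<T$, then $\ri\Lambda_t(E)\subset\ri\hull_t\Lambda_{t+1}(\Sigma_t(E))$.
\end{itemize}
\end{lem}
{\it Proof.} For $t=T$ assertion (i) is clear. Let $t<T$ and assume (i) for $t+1$.

Let $Z$ be as in (ii) and suppose $Z_{t+1}\in B_k$. Then $Z_{t+1}\in\Lambda_{t+1}(B_k)\subset Y_k$. By Lemma 2(ii), first $Z_t\in Q\cap Y_k\subset B_{k+1}$, and then $Z_{t+1}\in B_{k+1}$. Induction on $k$ gives (ii).

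Since $\Lambda_{t+1}(B_k)\subset B_k$, minimality of the hull gives $B_{k+1}\subset Y_k\subset B_k$. Put $A_k=\{B_{k+1}=Y_k\}\in\F_t$. If $\zeta\in L^0(\ri\Lambda_{t+1}(B_k),\F_{t+1})$, then $\zeta I_{A_k}$ belongs to $\mathcal M_{t+1}$ and is a selector of $B_{k+1}$. Hence $\zeta\in\Lambda_{t+1}(B_{k+1})\subset Y_{k+1}$ on $A_k$. By density, the $\F_t$-cone equal to $Y_{k+1}$ on $A_k$ and to $\R^d$ elsewhere contains $\Lambda_{t+1}(B_k)$, and therefore contains $Y_k$. Thus
$$B_{k+2}=B_{k+1}=Y_{k+1}=Y_k\quad\mbox{on }A_k,$$
and $A_k\subset A_{k+1}$. A proper face has smaller dimension than the cone, so $B_d=\{0\}$ outside $A_{d-1}$. In either case $B_{d+1}=B_d=Y_d$.

In particular $Y_d\subset Q-Y_d$. Writing a point $y\in\ri Y_d$ as $q-y'$ with $q\in Q$, $y'\in Y_d$, we get $q=y+y'\in Q\cap\ri Y_d$. Hence $\ri(Q\cap Y_d)\subset\ri Y_d$, which is (iii).

One inclusion in (i) follows from (ii). The other follows from (iii), Lemma 2(i) and the induction hypothesis.

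\medskip
{\it Proof of Theorem 1.} For a null strategy we have $\theta_t\in R_{t+1}$, $t<T$. If $\theta_{t-1}\in E_{t-1}$, then $\theta_t\in E_{t-1}-G_t$, and $\theta_t\in E_t$ by Lemma 1(i). This proves the first assertion.

Next, $\Psi_t(E_{t-1})=E_{t-1}$ for $t\le T-1$. For $t=0$ this is trivial. For $t\ge1$ every element of $L^0(\ri E_{t-1},\F_{t-1})$ lies in $R_t$ by Lemma 1(i), so it is a selector of $\Psi_t(E_{t-1})$ by Lemma 1(ii). The equality follows by density.

By (1.4), the projections of $\ri\Gamma_t(E_{t-1})$ are now $\ri E_{t-1}$ and $\ri E_t$. Starting from $\widehat\theta_{-1}=0$, we can therefore select successively $\F_t$-measurable vectors $\widehat\theta_t\in\ri E_t$ with
\begin{equation}
(\widehat\theta_{t-1},\widehat\theta_t)\in\ri\Gamma_t(E_{t-1}),\qquad 0\le t\le T-1.\tag{1.7}
\end{equation}
The map $(x,y)\mapsto x-y$ sends $\Gamma_t(E_{t-1})$ onto $\Delta_t$, so $\widehat\theta_{t-1}-\widehat\theta_t\in\ri\Delta_t$. Finally, $E_{T-1}\subset G_T$. Hence $\Delta_T=E_{T-1}$, and we may put $\widehat\theta_T=0$.

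\medskip
{\it Proof of Theorem 2.} By Lemma 3(ii) and induction, every martingale selector satisfies $Z_t\in V_{t-1}$. Then $Z_t\in U_t$ by Lemma 3(i). By Lemma 3(iii), $\ri U_t\subset\ri\hull_tU_{t+1}$. It remains to take any $\widehat Z_0\in L^0(\ri U_0,\F_0)$ and to apply Lemma 2(i) $T$ times.

\medskip
{\bf 2. No-arbitrage criteria and consistent price processes.}
We use the model of \cite{S04}. A {\it bid-ask matrix} $\Pi=(\pi^{ij})$ satisfies $\pi^{ij}>0$, $\pi^{ii}=1$ and $\pi^{ij}\le\pi^{ik}\pi^{kj}$. Here $\pi^{ij}$ is the price of asset $j$ in units of asset $i$. The solvency cone $K(\Pi)$ is generated by the basis vectors $e_i$ and the vectors $\pi^{ij}e_i-e_j$. Its conjugate is
$$K^*(\Pi)=\{w\in\R^d_+:w_j\le\pi^{ij}w_i\ \mbox{for all }i,j\}.$$
Nonzero elements of $K^*(\Pi)$ have strictly positive components, so $\R^d_+\setminus\{0\}\subset\intern K(\Pi)$.

A market is an adapted process $(\Pi_t)_{t=0}^T$ of bid-ask matrices. Put $K_t=K(\Pi_t)$. An adapted portfolio $\theta$ with $\theta_{-1}=0$ is {\it self-financing} if $\theta_{t-1}-\theta_t\in K_t$ for all $t$. The values of such portfolios at time $t$ form the cone $\mathcal A_t=\sum_{s\le t}L^0(-K_s,\F_s)$. The NA condition is
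$$\mathcal A_T\cap L^0(\R^d_+,\F_T)=\{0\}.$$
A {\it consistent price process} is a martingale with $Z_t\in K_t^*\setminus\{0\}$ for all $t$. From now on $E_t$, $\Delta_t$, $U_t$ are the cones of Section 1 for $G_t=K_t$.

For a strictly positive adapted process $\varepsilon=(\varepsilon_t)_{t=0}^{T-1}$ let $\mathcal Z(\varepsilon)$ be the convex set of bounded $d$-dimensional martingales $Z$ such that
$$Z_T\in K_T^*,\qquad \dist(Z_t,K_t^*)\le\varepsilon_t,\quad t<T.$$

\begin{teo}
For any market the following conditions are equivalent:
\begin{itemize}
\item[\rm(a)] NA holds;
\item[\rm(b)] for every strictly positive adapted process $\varepsilon$ there are $Z^n\in\mathcal Z(\varepsilon)$ with $|Z_T^n|\to\infty$ a.s.;
\item[\rm(c)] $E_{T-1}\cap\intern K_T=\emptyset$ a.s.
\end{itemize}
\end{teo}

If a bounded consistent price process $Z$ exists, one can take $Z^n=nZ$ in (b). In general the next lemma serves in place of the closedness of $\mathcal A_T$.

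\begin{lem}
Let $\xi\in L^1(\R^d,\F_T)$. If $\sup_{Z\in\mathcal Z(\varepsilon)}\Ex\langle Z_T,\xi\rangle<\infty$ for some $\varepsilon$, then $\xi\in\mathcal A_T$.
\end{lem}
{\it Proof.} Consider the convex set
$$\mathcal C=\Bigl\{\sum_{t=0}^Tx_t:\ x_t\in L^1(-K_t,\F_t),\
\sum_{t<T}\Ex\,\varepsilon_t|x_t|\le1\Bigr\},$$
which contains $0$. Suppose $Z$ is a bounded martingale with $\Ex\langle Z_T,\zeta\rangle\le1$ for all $\zeta\in\mathcal C$. Let $y_t$ be the Euclidean projection of $Z_t$ onto $-K_t$. Then $|y_t|=\dist(Z_t,K_t^*)$ and $\langle Z_t,y_t\rangle=|y_t|^2$. All positive multiples of $y_T$ lie in $\mathcal C$, so $y_T=0$. If $A=\{|y_t|>\varepsilon_t\}$ had positive probability for some $t<T$, then $\zeta=y_tI_A/\Ex(\varepsilon_t|y_t|I_A)\in\mathcal C$ would give $\Ex\langle Z_T,\zeta\rangle>1$. Hence $Z\in\mathcal Z(\varepsilon)$.

By the bipolar theorem, $c\xi$ lies in the $L^1$-closure of $\mathcal C$ for some $c>0$. Take elements $\sum_tx_t^n$ of $\mathcal C$ converging to $c\xi$ a.s. The sequences $\varepsilon_tx_t^n$, $t<T$, are bounded in $L^1$. By the Koml\'os theorem \cite{K67}, along a subsequence the arithmetic means of $x_t^n$ converge a.s.\ for all $t<T$, and hence also for $t=T$. The limits belong to $L^0(-K_t,\F_t)$ and their sum is $c\xi$.

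\medskip
{\it Proof of Theorem 3.} (a) $\Longrightarrow$ (b). Let $\mathcal D$ be the set of $f\in L^1(\R,\F_T)$ such that $f\le\langle Z_T,e_1\rangle$ for some $Z\in\mathcal Z(\varepsilon)$. It is convex and contains all nonpositive integrable functions. If it is not dense in $L^1$, there is a nonzero $g\in L^\infty(\R,\F_T)$ with $\sup_{f\in\mathcal D}\Ex gf<\infty$. Then $g\ge0$, and $ge_1\in\mathcal A_T$ by Lemma 4, contrary to NA. So there are $f_n\in\mathcal D$ with $\Ex|f_n-n|\le2^{-n}$, and $f_n\to\infty$ a.s.

(b) $\Longrightarrow$ (a). Let $\theta$ be self-financing with $\theta_T\in\R^d_+$. Put $x_t=\theta_t-\theta_{t-1}$ and $\varepsilon_t=1/(1+|x_t|)$. For $Z\in\mathcal Z(\varepsilon)$ we have $\langle Z_T,x_T\rangle\le0$ and $\langle Z_t,x_t\rangle\le1$, $t<T$. Backward induction gives
$$0\le\Ex(\langle Z_T,\theta_T\rangle|\F_t)\le\langle Z_t,\theta_{t-1}\rangle+T-t.$$
In the step from $t$ to $t-1$ one conditions on $\F_{t-1}$ on each of the sets $\{|\theta_{t-1}|\le c\}$. Hence $\Ex\langle Z_T^n,\theta_T\rangle\le T$ for the sequence in (b). On $\{\theta_T\ne0\}$ we have $\theta_T\in\intern K_T$, so $\langle Z_T^n,\theta_T\rangle\to\infty$. By Fatou's lemma $\theta_T=0$.

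(c) $\Longrightarrow$ (a). Let $\theta$ be as above. Replacing $\theta_T$ by $0$ we get a null strategy, so $\theta_{T-1}\in E_{T-1}$ by Theorem 1. On $\{\theta_T\ne0\}$ we also have $\theta_{T-1}\in\theta_T+K_T\subset\intern K_T$. Hence this event is negligible.

(a) $\Longrightarrow$ (c). Take $\widehat\theta$ from Theorem 1 and put
\begin{equation}
\delta=\max\{c\in[0,1]:\widehat\theta_{T-1}-ce_1\in K_T\}.\tag{2.1}
\end{equation}
Then $\delta e_1\in\mathcal A_T$, so $\delta=0$ by NA. But $E_{T-1}\subset K_T$, so wherever $E_{T-1}$ meets $\intern K_T$ we have $\widehat\theta_{T-1}\in\ri E_{T-1}\subset\intern K_T$ and $\delta>0$. This completes the proof.

\begin{teo}
A consistent price process exists iff $U_T\ne\{0\}$ a.s.
\end{teo}
{\it Proof.} Necessity follows from the first assertion of Theorem 2. Conversely, a nonzero cone in $\R^d_+$ does not contain the origin in its relative interior. So $\widehat Z_T$, and with it every $\widehat Z_t$, has strictly positive components. The process $\widehat Z/|\widehat Z_0|$ is a nonnegative generalized martingale with a bounded initial value. It is therefore a martingale, and a consistent price process.

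\medskip
By Theorem 2.10 of \cite{KM19}, this is also a criterion for the weak prospective strict no-arbitrage property. We note two more consequences of Section 1.

The strict no-arbitrage condition of \cite{KRS02} requires that $\mathcal A_t\cap L^0(K_t,\F_t)\subset L^0(-K_t,\F_t)$ for all $t$. Equivalently, $\theta_{t-1}\in K_t\cap(-K_t)$ for every $t$ and every null strategy with horizon $t$. By Theorem 1 this holds iff, for each $t\ge1$, the cone $E_{t-1}$ computed for the horizon $t$ is contained in $-K_t$.

Theorem 2 solves the martingale selection problem for adapted nonempty {\it closed} convex sets $C_t\subset\R^{d-1}$. Put $G_t^*=\cl\cone(\{1\}\times C_t)$. An adapted selector $S$ of $(C_t)$ with an equivalent martingale measure exists iff a.s.\ $U_T$ contains a vector with positive first coordinate. Indeed, such a selector with the density process $\rho$ gives the martingale selector $(\rho,\rho S)$. Conversely, under the stated condition $\widehat Z=(\rho,\rho S)$ with $\rho>0$ and $S_t\in C_t$. Then $S$ is a generalized martingale under the measure with density $\rho_T/\rho_0$, and so has an equivalent martingale measure \cite[Theorem 3]{JS98}.

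\medskip
{\bf 3. On the number of conditional supports.}
Fix $d$ and $T$. A {\it support scheme} of length $N$ consists of times $t_1,\dots,t_N$ and maps $\varphi_1,\dots,\varphi_N,\psi$. The values of $\varphi_k$ are closed subsets of a separable metric space, which may depend on $k$. Given a market, the scheme computes
$$F_k=\varphi_k(\Pi_0,\dots,\Pi_T,X_1,\dots,X_{k-1}),\qquad
X_k=\mathcal K(F_k,\F_{t_k}),$$
and it accepts the market if $\psi(\Pi_0,\dots,\Pi_T,X_1,\dots,X_N)=1$ a.s. The maps act separately for each $\omega$ and are otherwise arbitrary.

For the lower bound we need only countable spaces $\Omega$ in which every point has positive probability. There no question of measurability arises, and
\begin{equation}
\mathcal K(F,\F_t;\omega)=\cl\bigcup\{F(\omega'):\omega'\mbox{ lies in the }\F_t\mbox{-atom of }\omega\}.\tag{3.1}
\end{equation}
A scheme {\it decides} a property if, among the markets on such spaces, it accepts exactly those which have the property. For instance, the criterion of \cite{R08} is a scheme of length $T$ deciding NA$^r$. Let $N_{\rm NA}$ and $N_{\rm CP}$ be the least lengths of schemes deciding NA and the existence of a consistent price process.

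\begin{teo}
Let $T\ge2$, $d\ge24$ and $m=\lfloor d/6\rfloor-2$. Then
$$m^{T-1}\le N_{\rm NA}\le4d^{T-1},\qquad m^T\le N_{\rm CP}\le4d^T.$$
The upper bounds hold for all $d\ge2$ and are given by the criteria of Theorems 3 and 4.
\end{teo}

Thus for fixed $T$ the exact orders are $d^{T-1}$ and $d^T$. We do not determine the best constants, nor the rate of growth in $T$ for $3\le d<24$.

We first encode linear inequalities by markets. A {\it system} in $\R^\kappa$ consists of a countable rooted tree, all of whose branches end at depth $T-1$, a set of {\it frozen} coordinates at each node, and a countable family of vectors $g\in\R^\kappa$ at each terminal node. A {\it solution} assigns a vector $h_\nu\in\R^\kappa$ to each node $\nu$ so that:
\begin{itemize}
\item the frozen coordinates of $h_\nu$ are the same as at the parent of $\nu$ (they are zero if $\nu$ is the root);
\item $\langle g,h_\nu\rangle\ge0$ for all vectors $g$ at a terminal node $\nu$.
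\end{itemize}
The first coordinate, denoted by $u$, is frozen at all nodes except the root. A solution is {\it positive} if $u>0$.

With a system we associate a market with $2\kappa+2$ assets, whose portfolios we write as $\theta=(c,h,c',h')$, where $h,h'\in\R^\kappa$. The atoms of $\F_t$, $t<T$, are the nodes of depth $t$. At a node all trades go through the first asset. The assets $h_i$ frozen at this node have bid price $1/2$ and ask price $2$, and all other assets have both prices equal to $1$.

The points of $\Omega$ are successors of the terminal nodes, with arbitrary positive probabilities. Each of them is specified by generators of $K_T^*$, and $\pi_T^{ij}$ is the maximum of $w_j/w_i$ over these generators $w$. Let $\mathbf 1$ denote a vector of ones. Every terminal node has the following successors:
\begin{itemize}
\item[(A)] one with the generator $\mathbf 1+f/2$ and one with the generator $\mathbf 1-f/2$, for each $f$ such that $\langle f,\theta\rangle$ is one of the forms $c+\sum_ih_i$, $h_1-h_1',\dots,h_\kappa-h'_\kappa$;
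\item[(B)] one with the generator $\mathbf 1+f$, where $\langle f,\theta\rangle=h_1$;
\item[(C)] for each vector $g$ at the node, scaled so that $|g|<1$, one with the two generators $z+z'$ and $2z+z'$, where $z=(1,\mathbf 1+g,0,0)$ and $z'=(0,0,1,\mathbf 1-g)$.
\end{itemize}
In case (C) the inequalities $w_j\le\pi_T^{ij}w_i$ say that $w=\alpha z+\beta z'$ with $\beta\le\alpha\le2\beta$. So $K_T^*$ is indeed the stated cone.

\begin{lem}
{\rm(i)} This market satisfies NA iff the system has no positive solution.

{\rm(ii)} If the tree is finite, the market has a consistent price process iff some finite subsystem, obtained by keeping finitely many vectors $g$, has no positive solution.
\end{lem}
{\it Proof.} (i) Let $\theta$ be self-financing with $\theta_T\ge0$, so that $\theta_{T-1}\in K_T$. For $t<T$ we have $\mathbf 1\in\ri K_t^*$. Hence $v_t=\langle\mathbf 1,\theta_t\rangle$, $t<T$, is nonincreasing, with $v_{-1}=0$. The successors (A) give $v_{T-1}\ge|\langle f,\theta_{T-1}\rangle|/2$. Therefore $v_t=0$ for $t<T$, and at time $T-1$
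\begin{equation}
h'=h,\qquad c=c'=-\textstyle\sum_ih_i.\tag{3.2}
\end{equation}
An element of $K_t$ orthogonal to $\mathbf 1\in\ri K_t^*$ is orthogonal to all of $K_t^*$. So frozen assets are not traded.

Under (3.2), at a successor (C) we have $\langle z+z',\theta_{T-1}\rangle=0$ and $\langle2z+z',\theta_{T-1}\rangle=\langle g,h\rangle$. Thus the holdings $h$ form a solution. At the successors (A) and (C) the vector $\theta_{T-1}$ is orthogonal to a strictly positive element of $K_T^*$, which forces $\theta_T=0$. At (B) the value of $\theta_{T-1}$ is $u$. So $\theta_T\ne0$ is possible only if $u>0$. Conversely, a positive solution, extended by (3.2) at all nodes, is a self-financing portfolio. It is solvent at time $T$ and has a positive value at the successors (B).

(ii) Identify a consistent price process with the finite vector measure $\mu=Z_T\,d\mathbf P$. The requirement is that $\mu(A)\in K_t^*\setminus\{0\}$ for each atom $A$ of each $\F_t$.

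The sum of a convergent series $\sum_{i\ge1}b_i$ of nonnegative vectors is a finite nonnegative combination of its terms. Indeed, it is the mean of the distribution with masses $2^{-i}$ at the points $2^ib_i$, and so it lies in their convex hull. Apply this to the values of $\mu$ at the successors (C) of each terminal node, and keep only the successors with positive coefficients. We obtain a consistent price process for a finite subsystem. Its market satisfies NA, and (i) applies.

Conversely, suppose a finite subsystem has no positive solution. Take an increasing sequence of finite subsystems which starts with it and exhausts the system. By (i) their markets satisfy NA. These markets are finite, so they have consistent price processes $\mu_i$ \cite{KS01}. Extend $\mu_i$ by zero and put $\mu=\sum_i2^{-i}\mu_i/|\mu_i(\Omega)|$. The lemma is proved.

\medskip
Now let $\kappa=3m+5$, so that $2\kappa+2\le d$. Any remaining assets are made exchangeable one for one with the first asset, which affects neither property. The coordinates of $h$ are $u$, a scalar $s$, and $m+1$ three-dimensional blocks, called {\it registers}.

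Let $L\in\{T-1,T\}$ and $n=m^L\ge2$. The {\it skeleton} is the $m$-ary tree of depth $L-1$. Each of its nodes arranges the registers in positions $0,\dots,m$. The root freezes the registers in positions $0$ and $m$. The $i$-th child of a node freezes $u$ and the registers which its parent has in positions $i-1$ and $i$, and places them in its own positions $0$ and $m$.

Read the registers at the bottom nodes of the skeleton from left to right. The last register of a node equals the first register of the next node, and we count them once. This gives vectors
$$r_0=0,\ r_1,\ \dots,\ r_{n-1},\ r_n=0.$$
The freezing conditions put no restriction on $u,r_1,\dots,r_{n-1}$. The pair $r_{j-1},r_j$ is held at the bottom node number $\lceil j/m\rceil$, which we call $\nu_j$.

Put $\gamma(p)=(1,p,p^2)$ and $\ell_p(r)=\langle(p^2,-2p,1),r\rangle$, so that $\ell_p(\gamma(a))=(p-a)^2$. For a collection $S=(S_1,\dots,S_n)$ of nonempty countable subsets of $\R^2$ we define two systems.

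{\it System} I$(S)$, with $L=T-1$. For each $j$ and each $(p,q)\in S_j$ the node $\nu_j$ gets a child which freezes all coordinates except $s$. This child carries the inequalities
$$\ell_p(r_{j-1})+2\lambda w_i+\lambda^2s\ge0,\qquad w=r_j-u\gamma(q),$$
for $i=1,2,3$ and all rational $\lambda$. They can be satisfied by a choice of $s$ iff
\begin{equation}
\ell_p(r_{j-1})>0,\quad\mbox{or}\quad \ell_p(r_{j-1})=0\mbox{ and }r_j=u\gamma(q).\tag{3.3}
\end{equation}

{\it System} II$(S)$, with $L=T$. The tree is the skeleton. For each $j$ and each $(p,q)\in S_j$ the node $\nu_j$ carries the inequality
\begin{equation}
\langle\gamma(p),r_{j-1}\rangle\ge\langle\gamma(q),r_j\rangle+u.\tag{3.4}
\end{equation}

Call $S$ a {\it broken chain} if there are numbers $a_0,\dots,a_{n-1}$ such that:
\begin{itemize}
\item $S_1=\{(a_0,a_1)\}$;
\item for $1<j<n$ the set $S_j$ contains $(a_{j-1},a_j)$ and no other pair with first coordinate $a_{j-1}$;
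\item $S_n$ contains no pair with first coordinate $a_{n-1}$.
\end{itemize}
Its {\it completion} $S'$ is obtained by adding the pair $(a_{n-1},a_n)$, where $a_n=0$, to $S_n$.

\begin{lem}
Let $S$ be a broken chain. The market of {\rm I}$(S')$ satisfies NA, and that of {\rm I}$(S)$ does not. The market of {\rm II}$(S')$ has a consistent price process, and that of {\rm II}$(S)$ does not.
\end{lem}
{\it Proof.} We use Lemma 5. In I$(S)$ the values $u=1$, $r_j=\gamma(a_j)$, $0<j<n$, satisfy (3.3). In I$(S')$ condition (3.3) successively forces $r_j=u\gamma(a_j)$, $j=1,\dots,n$. Since $r_n=0$, we get $u=0$.

In II$(S')$ the sum of the $n$ inequalities (3.4) for the pairs $(a_{j-1},a_j)$ is $0\ge nu$. For a finite subsystem of II$(S)$ put $u=1$ and define $r_j$ by the identity in $x$
$$\langle\gamma(x),r_j\rangle=-j+c_j(x-a_j)^2,\qquad 0<j<n.$$
The inequalities for the pairs $(a_{j-1},a_j)\in S_j$, $j<n$, become equalities. For any other pair $(p,q)\in S_j$ we have $j\ge2$ and $p\ne a_{j-1}$. Its inequality therefore holds if $c_{j-1}$ is large enough, given $r_j$. It remains to choose $c_{n-1},\dots,c_1$ in this order.

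\medskip
{\it Proof of Theorem 5.} The cone $\core_{T-1}K_T$ is computed once. After that, by (1.2), one evaluation of $\Phi_t$ takes $d+d^2+\dots+d^{T-1-t}$ supports. So the number of supports needed for $E_0,\dots,E_{T-1}$ is
$$1+\sum_{j=1}^{T-1}(T-j)d^j\le d^{T-1}(1-1/d)^{-2}\le4d^{T-1}.$$
By (1.3), one evaluation of $\Lambda_t$ and $\Sigma_t$ takes $d+\dots+d^{T-t}$ supports. So $U_T$ takes $\sum_{j=1}^T(T+1-j)d^j\le4d^T$.

We prove both lower bounds at once, using systems I for NA and systems II for consistent price processes. Suppose that a scheme of length less than $n$ decides the property. Adding idle steps, we may assume that its length is $n-1$.

Each pair $\sigma\in S_j$ contributes to the market a block $\Omega_{j,\sigma}$ of points. The remaining points form a set $\Omega^0$, which is empty for systems I. These sets, and the values of $\Pi_0,\dots,\Pi_T$ on them, do not depend on $S$. For $t\ge L$ the $\F_t$-atom of a given point does not depend on $S$ either. For $t<L$ it is the union of a fixed part of $\Omega^0$ and of all blocks $\Omega_{j,\sigma}$, $\sigma\in S_j$, with $j$ in a fixed set.

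We construct numbers $a_k$ and increasing collections $S^k$ of countable sets, $0\le k\le n-1$, starting from $a_0=0$ and $S^0=(\emptyset,\dots,\emptyset)$. Let $\mathcal S_k$ be the class of collections $S$ such that $S_j=S_j^k$ for $j\le k$ and $S_j\supset S_j^k$ for $j>k$. The construction will ensure the following property:
\begin{itemize}
\item[(P$_k$)] the values $X_1(\omega),\dots,X_k(\omega)$ are the same for all $S\in\mathcal S_k$ whose market contains $\omega$.
\end{itemize}

Assume (P$_{k-1}$). Then $F_k(\omega)$ does not depend on $S\in\mathcal S_{k-1}$, and it is defined on all blocks $\Omega_{j,\sigma}$ with $j\ge k$, $\sigma\in\R^2$. Subsets of a separable metric space are separable. Hence for each $j>k$ there is a nonempty countable set $S_j^k\supset S_j^{k-1}$ such that
$$\cl\bigcup_{\sigma\in S_j^k}\ \bigcup_{\omega\in\Omega_{j,\sigma}}F_k(\omega)
=\cl\bigcup_{\sigma\in\R^2}\ \bigcup_{\omega\in\Omega_{j,\sigma}}F_k(\omega).$$
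Choose $a_k$ different from the first coordinates of all pairs in $S_{k+1}^k$. Put
$$S_k^k=S_k^{k-1}\cup\{(a_{k-1},a_k)\},\qquad S_j^k=S_j^{k-1},\quad j<k.$$
Then $\mathcal S_k\subset\mathcal S_{k-1}$. By (3.1) and the description of the atoms, no further enlargement of the sets $S_j^k$, $j>k$, changes $X_k$. This gives (P$_k$).

The collection $S=S^{n-1}$ is a broken chain, and both $S$ and $S'$ belong to $\mathcal S_{n-1}$. By Lemma 6 the scheme accepts the market of $S'$, so $\psi=1$ at all its points. These include all points of the market of $S$. By (P$_{n-1}$) the latter market is accepted too, which contradicts Lemma 6. The proof is complete.

\medskip
{\bf 4. Arbitrage strategies and an example.}
If condition (c) of Theorem 3 fails, an arbitrage in the given market is obtained by one forward pass through the cones $E_t$. Select $\widehat\theta_0,\dots,\widehat\theta_{T-1}$ according to (1.7), and end with the portfolio $\delta e_1$ from (2.1). The profit is positive exactly on the event $\{E_{T-1}\cap\intern K_T\ne\emptyset\}$. The proof of (c) $\Longrightarrow$ (a) shows that no arbitrage strategy makes a profit outside this event.

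\medskip
{\bf Example.} Let $d=T=3$, and let the first asset be a bank account through which all trades go. Then $K_t^*=\cone(\{1\}\times C_t)$, where the rectangle $C_t$ is the product of the bid-ask intervals of the two other assets. We identify a portfolio with its value $f(x)$, an affine function of the price vector $x\in\R^2$. Self-financing means that $f_t\le f_{t-1}$ on $C_t$.

Fix a countable dense set $S\subset[0,1]$ and $a\in(0,1)$. At times $1,2,3$ the investor learns, respectively, a point $p\in S$, a number $\lambda\in\{\pm1,\pm1/2,\pm1/3,\dots\}$ and a sign. Put $\xi_p=(2+p,2+p^2)$ and
$$C_0=\{\xi_a\},\qquad C_1=\xi_p+\{0\}\times[-1,1],$$
$$C_2=\xi_p+[0,1]\times[-1,1],\qquad C_3=\{\xi_p\pm(\lambda^2,\lambda)\},$$
where the sign determines the single point of $C_3$. Write $f(\xi_p+y)=v+\alpha y_1+\beta y_2$.

By duality of polyhedral cones, a portfolio brought to time $2$ can be liquidated by time $3$ iff it is nonnegative on the intersection of $C_2$ with the segment joining the two possible points $C_3$. This means that $v\ge0$ and $v+\beta\lambda+\alpha\lambda^2\ge0$. At time $1$ the coefficient $\alpha$ can be changed for free, while a change of $\beta$ reduces $v$ by at least its absolute value. So a portfolio brought to time $1$ can be liquidated iff
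\begin{equation}
v>0\quad\mbox{or}\quad v=\beta=0.\tag{4.1}
\end{equation}

Let us compute $E_0=\Phi_0(\{0\})$. The first step of (1.2) sees only the closure $\{v\ge0\}$ of the set (4.1), and gives
$$D_1=\{f:f(\xi_a)\le0,\ f(\xi_p)\ge0,\ p\in S\}=\cone\{f^a\},$$
where $f^a$ is determined by $f^a(\xi_p)=(p-a)^2$ and has $\beta=1$. The second step intersects (4.1) with this ray before taking the closure. It gives $D_2=D_1$ if $a\notin S$, and $D_2=\{0\}$ if $a\in S$.

If $a\notin S$, there is an arbitrage. The investor acquires $f^a$ at time $0$. At time $1$ he puts aside half of $v=(p-a)^2$ and passes to $\alpha=1/(2v)$. The rest can be liquidated, since $v/2+\lambda+\lambda^2/(2v)\ge0$. If $a\in S$, a portfolio with nonnegative terminal holdings has $f_0=0$. Then $f_2(\xi_p)\le0$, while $f_2\ge0$ at both points $\xi_p\pm(\lambda^2,\lambda)$, so the terminal holdings vanish. Thus NA holds iff $a\in S$.

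It follows that for $d=T=3$ no support scheme whose maps $\varphi_k$ do not depend on $\Pi_0$ decides NA, whatever its length. Indeed, enlarging $S$ once for each step of the scheme, as in the proof of Theorem 5, we reach a countable set whose further enlargement changes none of the $X_k$. Take $a\notin S$. If the scheme accepts the market built on $S\cup\{a\}$, then it accepts the market built on $S$, which has an arbitrage. In particular, NA has no criterion consisting of one backward pass of supports, in which $\Pi_0$ enters only the final test.

For $d=2$ such a criterion does exist. By \cite{G05}, NA then means that the bid-ask intervals $C_t$ have a selector with an equivalent martingale measure. Put $J_T=C_T$ and $H_t=\cl\conv\mathcal K(\cl J_{t+1},\F_t)$. Let $J_t$ consist of the points of $C_t$ which lie in $\ri H_t$, or are endpoints of $H_t$ belonging to $J_{t+1}$ with conditional probability one. A martingale which is at an endpoint of $H_t$ and moves into $J_{t+1}$ must keep its value. So, by backward induction, every selector of the required kind lies in the intervals $J_t$. Conversely, a selector of $J_t$ can be continued into $J_{t+1}$, by the lemma of \cite{R06} quoted in Section 1 or by keeping its value. Hence NA holds iff all $J_t$ are a.s.\ nonempty. Finally, $J_t$ is determined by $C_t$ and one conditional support: that of the vector formed by the two endpoints of $J_{t+1}$ and the indicators of their membership in $J_{t+1}$.

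\begin{thebibliography}{99}
\bibitem{BW81} J.\,M. Borwein, H. Wolkowicz. Facial reduction for a cone-convex programming problem. J. Austral. Math. Soc. Ser. A 30 (1981), 369--380.
\bibitem{BS20} M. Burzoni, M. \v Siki\'c. Robust martingale selection problem and its connections to the no-arbitrage theory. Math. Finance 30 (2020); arXiv:1801.03574.
\bibitem{DMW90} R.\,C. Dalang, A. Morton, W. Willinger. Equivalent martingale measures and no-arbitrage in stochastic securities market models. Stochastics Stochastics Rep. 29 (1990), 185--201.
\bibitem{D56} R.\,J. Duffin. Infinite programs. In: Linear Inequalities and Related Systems, Ann. of Math. Studies 38, Princeton, 1956, 157--170.
\bibitem{G05} P.\,G. Grigoriev. On low dimensional case in the fundamental asset pricing theorem with transaction costs. Statist. Decisions 23 (2005), 33--48.
\bibitem{H75} C.\,J. Himmelberg. Measurable relations. Fund. Math. 87 (1975), 53--72.
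\bibitem{JBW08} S. Jacka, A. Berkaoui, J. Warren. No arbitrage and closure results for trading cones with transaction costs. Finance Stoch. 12 (2008); arXiv:math/0602178.
\bibitem{JS98} J. Jacod, A.\,N. Shiryaev. Local martingales and the fundamental asset pricing theorems in the discrete-time case. Finance Stoch. 2 (1998), 259--273.
\bibitem{KRS02} Yu. Kabanov, M. R\'asonyi, Ch. Stricker. No-arbitrage criteria for financial markets with efficient friction. Finance Stoch. 6 (2002), 371--382.
\bibitem{KS01} Yu. Kabanov, Ch. Stricker. The Harrison--Pliska arbitrage pricing theorem under transaction costs. J. Math. Econom. 35 (2001), 185--196.
\bibitem{K67} J. Koml\'os. A generalization of a problem of Steinhaus. Acta Math. Acad. Sci. Hungar. 18 (1967), 217--229.
\bibitem{KM19} C. K\"uhn, A. Molitor. Prospective strict no-arbitrage and the fundamental theorem of asset pricing under transaction costs. Finance Stoch. 23 (2019); arXiv:1811.11621.
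\bibitem{LM19} E. L\'epinette, I. Molchanov. Conditional cores and conditional convex hulls of random sets. J. Math. Anal. Appl. 478 (2019); arXiv:1711.10303.
\bibitem{NW93} N. Nisan, A. Wigderson. Rounds in communication complexity revisited. SIAM J. Comput. 22 (1993), 211--219.
\bibitem{R70} R.\,T. Rockafellar. Convex Analysis. Princeton University Press, 1970.
\bibitem{RW98} R.\,T. Rockafellar, R.\,J.-B. Wets. Variational Analysis. Springer, 1998.
\bibitem{R06} D.\,B. Rokhlin. Martingale selection theorem for a stochastic sequence with relatively open convex values. arXiv:math/0602587.
\bibitem{R08} D.\,B. Rokhlin. Constructive no-arbitrage criterion under transaction costs in the case of finite discrete time. Theory Probab. Appl. 52 (2008); arXiv:math/0603284.
\bibitem{S04} W. Schachermayer. The fundamental theorem of asset pricing under proportional transaction costs in finite discrete time. Math. Finance 14 (2004), 19--48.
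\end{thebibliography}
\end{document}
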